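\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newcommand{\finis}{\hspace*{\fill}\ensuremath{\Box}}
\newcommand{\scom}[2]{[\![\,#1,#2\,]\!]}

\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}
\newtheorem{thm}[prp]{Theorem}
\newtheorem{dfn}[prp]{Definition}

\begin{document}

\title{A Short Proof of the Jacobi Identity for Poisson Forms \\
       in Multisymplectic Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Forger, Paufler and R\"omer that the
Poisson forms on an exact multisymplectic manifold constitute a Lie
superalgebra. A linear change of variables removes the multicanonical form
from their bracket and turns it into the bracket of a semidirect product,
after which closure and the Jacobi identity take a few lines each. The
argument covers all degrees and applies to weak Poisson forms as well.
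\end{abstract}

\section{Introduction}

In the multisymplectic description of a classical field theory on an
$n$-dimensional space-time, the symplectic form of mechanics gives way to a
closed $(n+1)$-form $\omega$. Observables become differential forms $f$,
related to multivector fields $X$ by the equation $i_X\omega=df$. If $g$ and
$Y$ are related in the same way, the obvious candidate for a Poisson bracket
of $f$ and $g$ is $\pm\,i_Yi_X\omega$, but this expression satisfies the
Jacobi identity only up to an exact form.

Several responses to this difficulty are known. One may work modulo closed
forms, as do Cantrijn, Ibort and de Le\'on~\cite{CIL}, or treat the defect as
part of an $L_\infty$-structure, as does Rogers~\cite{Ro}. When
$\omega=-d\theta$, one may also remove it by adding exact terms to the bracket.
Forger and R\"omer~\cite{FR} did so for $(n-1)$-forms, and Forger, Paufler and
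R\"omer~\cite{FPR} for Poisson forms of arbitrary degree. The main theorem of
Ref.~\cite{FPR} says that the corrected bracket defines a Lie superalgebra.
Its proof expands a double bracket into eleven terms and disposes of their
cyclic sum by cancellations and two auxiliary cyclic identities. The
note~\cite{FPR2} refers back to that calculation, and we know of no other proof
in the literature that covers all degrees.

Our proof rests on a single observation. Replace $f$ by
\[
 \hat f~=~f+(-1)^r\,i_X\theta~,
\]
where $r$ is the degree of $X$. In the new variables, the corrected bracket is
just $-L_X\hat g\pm L_Y\hat f$. A double bracket then has three terms, and
their cyclic sum vanishes because the Lie derivative is a representation of
the Schouten bracket.

For vector fields, this substitution is not new. When $n=1$, it gives the
zeroth order part of the prequantization operator of Kostant and
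Souriau~\cite{Ko,So}. For general $n$, it is the familiar passage between a
Noether current and the divergence term of a symmetry. The work closest to ours
is that of Fiorenza, Rogers and Schreiber~\cite[Sect.~4.2]{FRS}, reviewed by
Sati and Schreiber in~\cite[Sect.~2]{SS}. They consider pairs consisting of a
vector field $v$ and a form $\Delta$ with $L_v\theta=d\Delta$, equip them with
the semidirect product bracket, and prove an equivalence up to homotopy with
the $L_\infty$-algebra of the uncorrected bracket. What we add is that the
substitution extends to multivector fields and carries the corrected bracket,
exactly and in every degree, to the semidirect product bracket.

The plan is as follows. Sect.~2 fixes the notation and recalls the definitions.
Sect.~3 contains the change of variables and the whole proof, including the
facts that the bracket is well defined and closes. In Sect.~4, we read off the
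basic property of the multimomentum map. The standard formulas of multivector
calculus that we need are derived in an appendix, so that no result of
Ref.~\cite{FPR} is assumed.

\section{Poisson forms on exact multisymplectic manifolds}

Throughout, $X$, $Y$ and $Z$ are multivector fields of degrees $r$, $s$ and $t$
on a manifold $P$. Degrees may be arbitrary integers, with the understanding
that multivector fields and forms of negative degree are zero. For operators
$A$ and $B$ of degrees $k$ and $l$ on differential forms, we write
$\scom{A}{B}=AB-(-1)^{kl}BA$. Contraction and Lie derivative follow the
conventions
\begin{equation} \label{eq:CONV}
 i_{X\wedge Y}~=~i_Yi_X~=~(-1)^{rs}\,i_Xi_Y~, \qquad L_X~=~\scom{d}{i_X}~,
\end{equation}
which immediately give
\begin{equation} \label{eq:WEDGE}
 d\,L_X~=~(-1)^{r-1}L_X\,d~, \qquad
 L_{X\wedge Y}~=~L_Yi_X+(-1)^s\,i_YL_X~.
\end{equation}
The Schouten bracket $[Y,X]$, of degree $r+s-1$, satisfies
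\begin{gather}
 i_{[Y,X]}~=~(-1)^r\,\scom{L_X}{i_Y}~,                     \label{eq:CARTAN} \\
 L_{[Y,X]}~=~-\,\scom{L_X}{L_Y}~,                          \label{eq:REP} \\
 (-1)^{(r-1)(t-1)}\,[[Z,Y],X]\;+\;\mathrm{cyclic~perm.}~=~0~. \label{eq:SJAC}
\end{gather}
These three classical formulas hold on any manifold; see Appendix~A. We
abbreviate
\[
 \epsilon~=~(-1)^{(r-1)(s-1)}~.
\]

The following definitions are those of Ref.~\cite{FPR}. Given an $(n+1)$-form
$\omega$ on $P$, let $K$ be the space of multivector fields $\xi$ with
$i_\xi\omega=0$.

\begin{dfn}
 We call $(P,\omega,\theta)$ an \textbf{exact multisymplectic manifold} if
 $\theta$ is an $n$-form, $\omega=-d\theta$, no nonzero vector field belongs
 to $K$, and $i_\xi\theta=0$ for all $\xi\in K$.
\end{dfn}

From now on, such a manifold is fixed.

\begin{dfn}
 An $(n-r)$-form $f$ is \textbf{Hamiltonian} if $df=i_X\omega$ for some
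 $r$-multivector field $X$, which is then said to be \textbf{associated}
 with~$f$. A Hamiltonian form $f$ is a \textbf{Poisson form} if $i_\xi f=0$
 for all $\xi\in K$, and a \textbf{weak Poisson form} if $d\,i_\xi f=0$ for
 all $\xi\in K$.
\end{dfn}

\begin{dfn}
 Let $f$ and $g$ be (weak) Poisson forms of degrees $n-r$ and $n-s$, with
 associated multivector fields $X$ and $Y$. Their \textbf{Poisson bracket} is
 \begin{equation} \label{eq:PB}
  \{f,g\}~=~-\,L_Xg+\epsilon\,L_Yf-(-1)^{(r-1)s}\,L_{X\wedge Y}\,\theta~.
 \end{equation}
\end{dfn}
\textbf{Remark}~~Writing out the three Lie derivatives and inserting
$dg=i_Y\omega$, $df=i_X\omega$ and $d\theta=-\omega$ produces the term
$(-1)^{r(s-1)}i_Yi_X\omega$ twice with a plus sign and once with a minus sign.
Hence
\[
 \{f,g\}~=~(-1)^{r(s-1)}\,i_Yi_X\omega
 +d\bigl(\epsilon\,i_Yf-i_Xg-(-1)^{(r-1)s}\,i_Yi_X\theta\bigr)~,
\]
which displays the exact correction terms. We shall only use
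eq.~(\ref{eq:PB}).

\section{The shifted bracket and the Jacobi identity}

By a \emph{pair} $(X,f)$ we mean any $r$-multivector field together with any
$(n-r)$-form. Its \emph{shift} is the form
\begin{equation} \label{eq:SHIFT}
 \hat f~=~f+(-1)^r\,i_X\theta~,
\end{equation}
which depends linearly on the pair. Eq.~(\ref{eq:PB}) makes sense for any two
pairs $(X,f)$ and $(Y,g)$, and we always pair its result $\{f,g\}$ with
$[Y,X]$.

\begin{lem} \label{lem:SHIFT}
 For any two pairs $(X,f)$ and $(Y,g)$,
 \begin{gather}
  df=i_X\omega \quad\Longleftrightarrow\quad d\hat f=(-1)^rL_X\theta~,
                                                            \label{eq:HAM} \\
  \widehat{\{f,g\}}~=~-\,L_X\hat g+\epsilon\,L_Y\hat f~.    \label{eq:KEY}
 \end{gather}
\end{lem}
\textbf{Proof}~~The definition of $L_X$ gives
$d\hat f-(-1)^rL_X\theta=df-i_X\omega$, which proves~(\ref{eq:HAM}). Next,
$\widehat{\{f,g\}}$ is the sum of $-L_Xg+\epsilon L_Yf$ and two terms
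containing $\theta$. By eqs~(\ref{eq:WEDGE}) and~(\ref{eq:CARTAN}), these are
\begin{align*}
 -(-1)^{(r-1)s}\,L_{X\wedge Y}\,\theta~
  &=~\epsilon\,(-1)^r\,L_Yi_X\theta-(-1)^{rs}\,i_YL_X\theta~, \\
 (-1)^{r+s-1}\,i_{[Y,X]}\,\theta~
  &=~-\,(-1)^s\,L_Xi_Y\theta+(-1)^{rs}\,i_YL_X\theta~.
\end{align*}
The terms $i_YL_X\theta$ cancel, and the other two complete $f$ to $\hat f$
and $g$ to $\hat g$. \finis

\begin{prp} \label{prp:CLOSE}
 If $f$ and $g$ are Poisson forms, then $\{f,g\}$ is independent of the choice
 of $X$ and $Y$, and it is a Poisson form with which $[Y,X]$ is associated.
 The same is true for weak Poisson forms.
\end{prp}
\textbf{Proof}~~Two choices of $X$ differ by some $\xi\in K$, and the
corresponding brackets differ by a linear combination of
\[
 L_\xi g~=~d\,i_\xi g\pm i_Yi_\xi\omega~=~0~, \qquad
 L_{\xi\wedge Y}\,\theta~=~d\,i_Yi_\xi\theta\pm i_Yi_\xi\omega~=~0~.
\]
The same argument applies to $Y$.

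Applying $d$ to eq.~(\ref{eq:KEY}) and using~(\ref{eq:WEDGE}), (\ref{eq:HAM})
and~(\ref{eq:REP}), we get
\[
 d\,\widehat{\{f,g\}}~=~(-1)^{r+s}\,(L_XL_Y-\epsilon\,L_YL_X)\,\theta~
 =~(-1)^{r+s-1}\,L_{[Y,X]}\,\theta~.
\]
By~(\ref{eq:HAM}), this says that $[Y,X]$ is associated with $\{f,g\}$.

For the kernel condition, let $T$ be the identity in the Poisson case and $d$
in the weak Poisson case, and call a form $\alpha$ \emph{admissible} if
$T\,i_\xi\alpha=0$ for all $\xi\in K$. Every contraction of $\theta$ is
admissible, so a form is admissible exactly when its shift is. In view of
eq.~(\ref{eq:KEY}), it remains to see that $L_X$, and likewise $L_Y$, preserves
admissibility. For $\xi\in K$, eq.~(\ref{eq:CARTAN}) reads
\[
 i_\xi L_X~=~\pm\,L_Xi_\xi\pm i_{[\xi,X]}~.
\]
Applied to $\omega$, it gives $[\xi,X]\in K$, since $L_X\omega=d\,df=0$.
Applied to an admissible form $\alpha$, it then gives
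$T\,i_\xi L_X\alpha=\pm L_XT\,i_\xi\alpha\pm T\,i_{[\xi,X]}\alpha=0$. \finis

\medskip\noindent
We come to the main result, which is Theorem~3.8 of Ref.~\cite{FPR}.

\begin{thm}[Forger, Paufler, R\"omer]
 On an exact multisymplectic manifold, the Poisson forms constitute a Lie
 superalgebra under the bracket~(\ref{eq:PB}), and so do the weak Poisson
 forms. That is, the bracket is $\mathbb{R}$-bilinear, and (weak) Poisson forms
 $f$, $g$, $h$ of degrees $n-r$, $n-s$, $n-t$ satisfy
 \begin{gather}
  \{g,f\}~=~-\,(-1)^{(r-1)(s-1)}\,\{f,g\}~,                \label{eq:ANTI} \\
  (-1)^{(r-1)(t-1)}\,\{f,\{g,h\}\}\;+\;\mathrm{cyclic~perm.}~=~0~.
                                                           \label{eq:JAC}
 \end{gather}
\end{thm}
\textbf{Proof}~~The expression~(\ref{eq:PB}) is bilinear in the pairs $(X,f)$
and $(Y,g)$, and eq.~(\ref{eq:ANTI}) follows from it because
$Y\wedge X=(-1)^{rs}X\wedge Y$.

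Choose $X$, $Y$, $Z$ associated with $f$, $g$, $h$, and put $a=r-1$, $b=s-1$,
$c=t-1$. By Proposition~\ref{prp:CLOSE}, the double bracket $\{f,\{g,h\}\}$ may
be computed with $[Z,Y]$ as the field associated with $\{g,h\}$, and it is then
paired with $[[Z,Y],X]$. The signed cyclic sum of these fields is zero by
eq.~(\ref{eq:SJAC}). So the left hand side of eq.~(\ref{eq:JAC}) is unchanged
if each double bracket is replaced by its shift. Using eq.~(\ref{eq:KEY})
twice, we find that it is the cyclic sum of
\[
 (-1)^{ac}\,L_XL_Y\hat h\;-\;(-1)^{(a+b)c}\,L_XL_Z\hat g\;
 +\;(-1)^{ab}\,L_{[Z,Y]}\hat f~.
\]
The terms of that sum which contain $\hat f$ add up to
\[
 (-1)^{ab}\,\bigl(L_YL_Z-(-1)^{bc}\,L_ZL_Y+L_{[Z,Y]}\bigr)\hat f~,
\]
and this vanishes by eq.~(\ref{eq:REP}). By cyclic symmetry, so do the
contributions of $\hat g$ and of $\hat h$. \finis

\medskip\noindent
\textbf{Remark}~~The multivector fields, with the bracket $(X,Y)\mapsto[Y,X]$,
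act on forms by $X\mapsto-L_X$. Eq.~(\ref{eq:KEY}) says that the bijection
$(X,f)\mapsto(X,\hat f)$ carries the bracket of pairs to that of the resulting
semidirect product. The Jacobi identity therefore holds for all pairs and any
$n$-form $\theta$. The Hamiltonian and kernel conditions serve only to pass
from pairs to forms, and the non-degeneracy of $\omega$ has not been used.

\medskip\noindent
\textbf{Remark}~~Although the proof did not require it, weak Poisson forms are
in fact Poisson forms when $\dim P>0$. Let $f$ be a weak Poisson form and let
$\xi\in K$ have positive degree. For every function $\phi$ we have
$\phi\xi\in K$, hence $0=d(\phi\,i_\xi f)=d\phi\wedge i_\xi f$. Since
$i_\xi f$ has no component of top degree, it vanishes. If $\xi\in K$ is a
function, then $\xi v\in K$ for all vector fields $v$, so $\xi=0$ by
non-degeneracy.

\section{The multimomentum map in the shifted variables}

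Lemma~\ref{lem:SHIFT} also accounts for Propositions~4.3 and~4.4 of
Ref.~\cite{FPR}, which concern the universal multimomentum map
$J(X)=(-1)^{r-1}i_X\theta$. The point is that $J(X)$ is the unique form whose
pair with $X$ has shift zero.

\begin{prp}
 If $L_X\theta=L_Y\theta=0$, then $J(X)$ and $J(Y)$ are Poisson forms with
 associated multivector fields $X$ and $Y$, and
 \[
  \{J(X),J(Y)\}~=~J([Y,X])~.
 \]
\end{prp}
\textbf{Proof}~~By~(\ref{eq:HAM}), $X$ is associated with $J(X)$ and $Y$ with
$J(Y)$. Both forms satisfy the kernel condition, being contractions of
$\theta$. By eq.~(\ref{eq:KEY}), their bracket, paired with $[Y,X]$, has shift
zero. \finis

\appendix

\section{Formulas from multivector calculus}

We derive eqs~(\ref{eq:CARTAN})--(\ref{eq:SJAC}) from the usual calculus of
vector fields. The material is classical~\cite{Tul}, and the method is that of
derived brackets~\cite{KS}. It uses only that supercommutation with a fixed
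operator is a superderivation, both of composition and of the supercommutator.

\begin{prp}
 There is a unique multivector field $[Y,X]$ satisfying eq.~(\ref{eq:CARTAN}).
 It obeys $[Y,X]=-\epsilon\,[X,Y]$ as well as eqs~(\ref{eq:REP})
 and~(\ref{eq:SJAC}).
\end{prp}
\textbf{Proof}~~Put $B(X,Y)=\scom{L_X}{i_Y}$. Taking the supercommutator of $d$
with $\scom{i_X}{i_Y}=0$, and of $L_X$ with $i_{Y\wedge Z}=i_Zi_Y$, gives
\begin{align}
 B(X,Y)~&=~(-1)^{rs}\,B(Y,X)~,                               \label{eq:BSYM} \\
 B(X,Y\wedge Z)~&=~B(X,Z)\,i_Y+(-1)^{(r-1)t}\,i_Z\,B(X,Y)~.  \label{eq:BDER}
\end{align}
We claim that $B(X,Y)$ is the contraction with a multivector field. Such a
field is necessarily unique, so we may work in a chart, where functions and
vector fields generate all multivector fields. Contractions are closed under
sums and composition, so eqs~(\ref{eq:BSYM}) and~(\ref{eq:BDER}) reduce the
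claim to these generators. For functions $\phi,\psi$ and vector fields $v,w$,
we have $B(\phi,\psi)=0$, $B(v,\phi)=v(\phi)$ and $B(v,w)=i_{[v,w]}$, which
proves it.

Graded antisymmetry is now eq.~(\ref{eq:BSYM}). Taking the supercommutator of
$d$ with eq.~(\ref{eq:CARTAN}) gives eq.~(\ref{eq:REP}), because
$\scom{d}{L_X}=0$. Finally, in the identity
\[
 \scom{\scom{L_X}{L_Y}}{i_Z}~
 =~\scom{L_X}{\scom{L_Y}{i_Z}}-\epsilon\,\scom{L_Y}{\scom{L_X}{i_Z}}~,
\]
eqs~(\ref{eq:CARTAN}) and~(\ref{eq:REP}) show that each term is $(-1)^{r+s}$
times the contraction with the corresponding term of
\[
 [Z,[Y,X]]~=~[[Z,Y],X]-\epsilon\,[[Z,X],Y]~.
\]
So this equation holds, and by graded antisymmetry it is eq.~(\ref{eq:SJAC}).
\finis

\medskip\noindent
\textbf{Remark}~~The operation so defined extends the Lie bracket and, by
eq.~(\ref{eq:BDER}), obeys the graded Leibniz rule. It is thus the Schouten
bracket, with the signs used in Ref.~\cite{FPR}.

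\end{document}
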